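\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\Out}{\operatorname{Out}}\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Cell}{\operatorname{Cell}}

\begin{document}
\title{Morita's trace classes are derivations of Lie graph homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized Morita classes in the rational homology of $\Out(F_n)$ are built by gluing rank one classes, which correspond to Morita's traces, along an odd-valent graph. We prove that each rank one class acts as a derivation on the entire homology of the groups $\Gamma_{n,s}$: if it is glued in turn to each leaf of any class, the results add up to zero. It follows that the generalized Morita classes satisfy Filippov's identity, and that the trivalent ones factor through Jacobi diagrams. We also represent Lie graph homology by differential operators which commute with all divergence-free vector fields, and deduce a vanishing theorem for products of Kawazumi's classes. Finally, we show that the class of a tree is non-trivial exactly when all its internal vertices have the same valence, and that every regular wheel of even length gives a non-trivial class.
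\end{abstract}
\maketitle

\section{Introduction}

Kontsevich \cite{Ko} identified the rational cohomology of the groups $\Out(F_n)$ with part of the homology of a Lie algebra of symplectic derivations. Morita \cite{Mo} used his trace maps on this Lie algebra to produce classes in $H_{4k}(\Out(F_{2k+2});\Q)$. Conant and Vogtmann \cite{CV} recast the construction in terms of graphs and obtained a class $\mu_\Theta$ for each odd-valent graph $\Theta$. Morita's classes come from graphs with two vertices. The first three were shown to be non-trivial in \cite{Mo,CV,Gr}, and Kupers, Miller and Patzt \cite{KMP} have recently proved this for all of them.

Much less is known about larger graphs. Conant and Vogtmann suggested that the $\mu_\Theta$ might be linearly independent, or largely so. Conant, Hatcher, Kassabov and Vogtmann \cite{CHKV} described $\mu_\Theta$ as the result of gluing classes $\alpha_d\in H_d(\Gamma_{1,d+1};\Q)$, where $d$ is even and $\Gamma_{n,s}$ is the group of homotopy self-equivalences of a graph of rank $n$ with $s$ leaves. They showed that $\mu_\Theta$ vanishes unless all vertices have the same valence. The homology of the groups $\Gamma_{n,s}$, also called Lie graph homology, is not generated by gluing, even below the top degree \cite{GVW}.

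Our main result, Theorem~\ref{main}, is a relation between $\alpha_d$ and an \emph{arbitrary} class $z\in H_*(\Gamma_{n,s};\Q)$. Writing $z\circ_i\alpha_d$ for the result of gluing $\alpha_d$ to the $i$th leaf of $z$, we prove that
$$\sum_{i=1}^s z\circ_i\alpha_d=0 .$$
The proof slides a small loop over the graphs carrying $z$. Two special cases are accessible from earlier work. For $z$ of rank zero the relation takes place in rank one, where the gluing maps are understood \cite{CHKV,Wa}. For $z$ of rank one it can be approached through the rank two calculations of \cite{CHKV}. Our argument needs no knowledge of the homology groups involved.

We draw two kinds of consequences. In Section 4 we show that the $\mu_\Theta$ obey Filippov's generalization \cite{Fi} of the Jacobi identity. For trivalent graphs this is the IHX relation, so these classes are far from independent: the dimension of their span is an exponentially small fraction of the number of graphs. In Section 5 we associate a differential operator on $\R^d$ to each class in $H_{dn}(\Gamma_{n,s};\Q)$. Gluing becomes composition and $\alpha_d$ becomes the Jacobian determinant. The main theorem then says that all these operators commute with divergence-free vector fields. This forces certain products of Kawazumi's twisted classes \cite{Ka} to vanish.

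In the last section we prove non-triviality for two families of graphs with arbitrarily many vertices. Regular trees are detected by their differential operators. Regular wheels of even length are detected by an Eisenstein series for $\GL_n(\Z)$.

These results fall short of a complete answer to the question raised in \cite{CV}. Our relations apply to all graphs, but our non-triviality theorems concern graphs with leaves. We do not determine which closed graphs give non-zero classes in $H_*(\Out(F_n);\Q)$.

\section{Background and definitions}

Homology has rational coefficients unless others are indicated.

\subsection{Graphs with leaves}
Graphs are finite and connected. The univalent vertices are called \emph{leaves} and are labeled bijectively by a finite set $S$. The other vertices are \emph{internal}, and an edge ending at a leaf is a \emph{hair}.

Let $\mathbf H(n,S)$ be the groupoid of such graphs of rank $n$. Its morphisms are the label-preserving homotopy equivalences, up to homotopy fixing the leaves. This groupoid is connected, and we write $\Gamma_{n,S}$, or $\Gamma_{n,|S|}$, for the automorphism group of an object. Thus $\Gamma_{n,0}=\Out(F_n)$ and $\Gamma_{n,1}=\Aut(F_n)$. Identifying two leaves, of one graph or of two different graphs, defines functors between these groupoids. The induced maps on homology are the \emph{assembly maps} of \cite{CHKV}.

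Let $\G(n,S)$ be the category whose objects are the graphs in $\mathbf H(n,S)$ with no bivalent vertices. A morphism collapses a forest containing no hair, and then applies a label-preserving isomorphism.

\begin{proposition}\label{spine}
If $S\neq\emptyset$ and $2n+|S|\geq3$, the functor $\G(n,S)\to\mathbf H(n,S)$ induces a surjection $H_*(\G(n,S))\to H_*(\Gamma_{n,S})$.
\end{proposition}

For $n=0$ the group is trivial. For $n\geq1$ this follows from the contractibility of Outer space with marked points \cite{CuV,HV}; see also \cite[Section 11]{CKV}. Indeed, the Borel construction on the spine of that space is a model for $B\Gamma_{n,S}$. It is also the classifying space of the subcategory of $\G(n,S)$ on the graphs whose only separating edges are hairs.

\subsection{The rank one classes}
Suppose an oriented loop $c$ is attached at a vertex $p$ of a graph. For any other half-edge $\eta$ at $p$, the \emph{twist} $t_\eta$ is the homotopy equivalence which inserts one turn around $c$ at the start of $\eta$. These twists commute. Their product is homotopic to the identity, by dragging $p$ around $c$.

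Let $d\geq2$ be even, and take a loop with hairs $0,1,\dots,d$ at its vertex. The twists give a homomorphism $\Z^{d+1}/\Z(1,\dots,1)\to\Gamma_{1,d+1}$. We define
$$\alpha_d=\alpha(0,1,\dots,d)\in H_d(\Gamma_{1,d+1})$$
to be the image of $t_1\wedge\dots\wedge t_d$. It is alternating in all $d+1$ leaves. Since $d$ is even, it does not depend on the orientation of $c$. These are the classes which correspond to Morita's traces \cite{CKV,CHKV}.

Now let $\Theta$ be a graph whose internal vertices have odd valence, with the half-edges at each one ordered up to even permutation. Place a copy of $\alpha_d$ at each vertex of valence $d+1$, and assemble along the edges. If $\Theta$ has rank $g$ and $a$ internal vertices, the result is the \emph{generalized Morita class}
$$\mu_\Theta\in H_*(\Gamma_{g+a,S}).$$
For $S=\emptyset$ these are the classes of \cite{CV}, in the form given in \cite{CHKV}.

\subsection{Homology of categories}
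Let $F$ be a functor from a small category $\mathcal C$ to small categories. By Thomason's theorem \cite{Th}, the Grothendieck construction $\mathcal C\!\int\! F$ is a model for the homotopy colimit of $F$. For a functor $M$ from $\mathcal C\!\int\! F$ to vector spaces there is the usual spectral sequence
\begin{equation}\label{ss}
H_i\big(\mathcal C;\,C\mapsto H_j(F(C);M)\big)\ \Longrightarrow\ H_{i+j}\big(\mathcal C\!\textstyle\int\! F;M\big).
\end{equation}

If $L$ is a functor from $\mathcal C$ to finitely generated free abelian groups, we write $L\rtimes\mathcal C$ for its Grothendieck construction. A morphism $C\to C'$ is then a pair $(\lambda,f)$ with $f\colon C\to C'$ and $\lambda\in L(C')$. Composition is $(\lambda',f')(\lambda,f)=(\lambda'+f'_*\lambda,f'f)$.

\begin{lemma}\label{split}
There is an isomorphism
$$H_k(L\rtimes\mathcal C)\cong\bigoplus_j H_{k-j}\big(\mathcal C;\Lambda^j(L\otimes\Q)\big),$$
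natural in the pair $(\mathcal C,L)$. For constant $L$ it is the K\"unneth isomorphism.
\end{lemma}

\begin{proof}
The left side is the homology of the homotopy colimit of the bar complexes of the groups $L(C)$. The formula
$$[\lambda_1|\cdots|\lambda_j]\mapsto\tfrac1{j!}\,\lambda_1\wedge\dots\wedge\lambda_j$$
defines a natural chain map from the bar complex to the exterior algebra with zero differential. It takes the Pontryagin product of $\lambda_1,\dots,\lambda_j$ to their wedge product, so it is a quasi-isomorphism.
\end{proof}

\section{Sliding a loop over a graph}

In this section we prove the main theorem. We first allow a copy of $\alpha_d$ to be inserted at any point of a graph, and then compute the homology of the space of all such insertions.

Fix $n$ and $S$ as in Proposition~\ref{spine}, and write $\G=\G(n,S)$. Fix also an even $d\geq2$ and an ordered set $R=(r_1,\dots,r_{d-1})$ of new labels. For $z\in H_k(\Gamma_{n,S})$ and $i\in S$, define
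$$z\circ_i\alpha_d\in H_{k+d}(\Gamma_{n+1,S\sqcup R})$$
by gluing the leaf $o$ of $\alpha(o,i,r_1,\dots,r_{d-1})$ to the leaf $i$ of $z$. The label $i$ thus passes to a leaf of $\alpha_d$.

Let $\G^\bullet$ be the category of pairs $(G,p)$, where $G$ is a graph in $\mathbf H(n,S)$, the vertex $p$ is internal, and no vertex other than $p$ is bivalent. Morphisms are defined as in $\G$, and must preserve the distinguished vertex. Write $D(p)$ for the set of half-edges at $p$.

A morphism $f\colon(G,p)\to(G',p')$ determines a map $\rho_f\colon D(p')\to D(p)$ as follows. Let $T$ be the tree $f^{-1}(p')$. An element $\eta$ of $D(p')$ is a half-edge of $G$ which starts in $T$ and does not belong to $T$. If it starts at $p$, put $\rho_f(\eta)=\eta$. Otherwise let $\rho_f(\eta)$ be the first half-edge of the path in $T$ from $p$ to $\eta$. Pulling functions back along $\rho_f$, and using the identity on $\Z^R$, we obtain covariant functors
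$$L(G,p)=\big(\Z^{D(p)}\oplus\Z^R\big)/\Z(1,\dots,1),\qquad M(G,p)=\Q^{D(p)}/\Q(1,\dots,1).$$

For $i\in S$, let $\sigma_i\colon\G\to\G^\bullet$ be the functor which takes $p$ to be the midpoint of the $i$th hair. The half-edge pointing from $p$ to the leaf gives a natural transformation $\Q\to\sigma_i^*M$. Together these induce a map
$$\zeta_i\colon H_k(\G)\to H_k(\G^\bullet;M).$$

\begin{proposition}\label{bead}
There is a linear map $B\colon H_k(\G^\bullet;M)\to H_{k+d}(\Gamma_{n+1,S\sqcup R})$ with the following property. If $\tilde z\in H_k(\G)$ has image $z\in H_k(\Gamma_{n,S})$, then $B(\zeta_i\tilde z)=z\circ_i\alpha_d$ for every $i\in S$.
\end{proposition}

\begin{proof}
Given $(G,p)$, form $G^+$ by attaching at $p$ an oriented loop $c$ and hairs labeled by $R$. An element $\lambda\in L(G,p)$ gives a product of twists $t^\lambda$ of $G^+$, well defined up to homotopy. A morphism $f$ extends to $f^+\colon G^+\to G'^+$, and we claim that
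$$f^+\circ t^\lambda\simeq t^{f_*\lambda}\circ f^+ .$$

It suffices to check this for a single twist $t_\eta$. If $\eta$ does not belong to $T=f^{-1}(p')$, the two sides agree. Otherwise let $T_\eta$ be the subtree of $T$ lying beyond the edge of $\eta$. The left side sends that edge once around $c$, and sends $T_\eta$ to $p'$. Drag the image of $T_\eta$ backwards around $c$. This makes the edge of $\eta$ constant, and inserts $c$ at the start of every other half-edge leaving $T_\eta$. Those half-edges form the set $\rho_f^{-1}(\eta)$, so we arrive at the right side. The homotopy fixes the leaves, since $T$ contains none.

Hence $(\lambda,f)\mapsto t^\lambda\circ f^+$ is a functor $\Phi\colon L\rtimes\G^\bullet\to\mathbf H(n+1,S\sqcup R)$. In $L(G,p)$ the sum of the twists of $D(p)$ is minus the sum of those of $R$. So
$$m\mapsto m\wedge t_{r_1}\wedge\dots\wedge t_{r_{d-1}}$$
is a well-defined natural map $M\to\Lambda^d(L\otimes\Q)$. Using Lemma~\ref{split}, define $B$ to be the composite
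$$H_k(\G^\bullet;M)\to H_k(\G^\bullet;\Lambda^d(L\otimes\Q))\subset H_{k+d}(L\rtimes\G^\bullet)\xrightarrow{\Phi_*}H_{k+d}(\Gamma_{n+1,S\sqcup R}).$$

The functor $\sigma_i^*L$ is constant, with basis $t_i,t_{r_1},\dots,t_{r_{d-1}}$. The composite
$$\G\times\Z^d\to L\rtimes\G^\bullet\to\mathbf H(n+1,S\sqcup R)$$
glues a loop with $d+1$ hairs to the leaf $i$, and lets $\Z^d$ twist the $d$ free hairs. By the naturality in Lemma~\ref{split}, $B(\zeta_i\tilde z)$ is the image of $\tilde z\times(t_i\wedge t_{r_1}\wedge\dots\wedge t_{r_{d-1}})$ under this functor. This image is $z\circ_i\alpha_d$.
\end{proof}

Next we identify the domain of $B$. Erasing $p$ when it is bivalent gives a functor $\G^\bullet\to\G$. Collapses are homotopy equivalences, so the inverses of the induced maps make $G\mapsto H^1(G,S)$ a covariant functor on $\G$. We denote it by $\mathcal H^1$.

For a half-edge $\eta$, let $\eta^*$ be the cochain with value $1$ on the oriented edge beginning with $\eta$, and value $0$ on all other edges. The sum of the $\eta^*$ over $D(p)$ is a relative coboundary. So $\eta\mapsto\eta^*$ defines a map
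$$\kappa\colon M(G,p)\to H^1(G,S).$$
This map is natural. Indeed, if $\eta$ belongs to $T$, the coboundary of the characteristic function of $T_\eta$ shows that $\eta^*$ is cohomologous to the sum of the $\theta^*$ with $\rho_f(\theta)=\eta$.

\begin{proposition}\label{kappa}
The map $\kappa_*\colon H_k(\G^\bullet;M)\to H_k(\G;\mathcal H^1)$ is an isomorphism.
\end{proposition}

\begin{proof}
For $G\in\G$, define a category $\Cell(G)$ whose objects are the internal vertices and the edges of $G$, hairs included. It has one non-identity morphism $e\to v$ for each half-edge of $e$ at $v$. A collapse induces a functor between these categories, sending a collapsed edge to its image vertex.

We claim that $\G^\bullet$ is the Grothendieck construction of $\Cell$, where an edge stands for its midpoint. Only morphisms out of a graph subdivided at the midpoint of an edge $e$ need comment. If neither or both halves of $e$ are collapsed, such a morphism is just a collapse of $G$. If exactly one half is collapsed, it is a collapse of $G$ in which $e$ survives, followed by one of the morphisms $e\to v$. This proves the claim.

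By \eqref{ss}, it now suffices to show that $\kappa$ identifies $H_0(\Cell(G);M)$ with $H^1(G,S)$, and that the higher homology vanishes. No two non-identity morphisms of $\Cell(G)$ are composable. Its homology is therefore computed by the two-term complex
$$\bigoplus_{e\to v}M(e)\longrightarrow\bigoplus_eM(e)\oplus\bigoplus_vM(v).$$
Each $M(e)$ is a line, spanned by an orientation of $e$. The morphism given by a half-edge $\eta$ at $v$ sends the orientation pointing away from $v$ to $\eta\in M(v)$. So the cokernel is spanned by the oriented edges, with one relation for each internal vertex, saying that the outgoing edges sum to zero. This is $H^1(G,S)$, and the identification is $\kappa$.

Suppose $G$ has $E$ edges and $V$ internal vertices. The Euler characteristic of the complex is
$$E+\sum_v(|D(v)|-1)-\sum_v|D(v)|=E-V.$$
Since $G$ is connected and $S\neq\emptyset$, we have $H^0(G,S)=0$, so $\dim H^1(G,S)=E-V$ as well. The kernel is therefore zero.
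\end{proof}

\begin{theorem}\label{main}
Let $S\neq\emptyset$ and $2n+|S|\geq3$. For every $z\in H_k(\Gamma_{n,S})$ and every even $d\geq2$,
$$\sum_{i\in S}z\circ_i\alpha_d=0\quad\text{in } H_{k+d}(\Gamma_{n+1,S\sqcup R}).$$
\end{theorem}

\begin{proof}
Lift $z$ to $\tilde z\in H_k(\G)$ by Proposition~\ref{spine}. The class $\kappa_*\sum_i\zeta_i\tilde z$ is the image of $\tilde z$ under a map of coefficients $\Q\to\mathcal H^1$. This map sends $1$ to the class of the cochain with value $1$ on each outward hair and $0$ on all other edges. Up to sign, that cochain is the coboundary of the function equal to $1$ on internal vertices and $0$ on leaves. So the map of coefficients is zero. By Proposition~\ref{kappa}, $\sum_i\zeta_i\tilde z=0$. Now apply $B$.
\end{proof}

\section{Relations among generalized Morita classes}

In this section we apply Theorem~\ref{main} to particular classes $z$. When $z$ generates $H_0(\Gamma_{0,3})$ it is a Leibniz rule, relating the two types of vertex in the $AB$--graphs of \cite{CV}. When $z$ has a single leaf, it says that \emph{any} class in $H_*(\Aut(F_n))$, $n\geq1$, gives zero when glued to $\alpha_d$.

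To treat $z=\alpha_{d'}$ we fix signs. Let $S=\{1,\dots,d'+d\}$. For a subset $I$ of size $d'$, let $w_I\in H_{d'+d}(\Gamma_{2,S})$ be obtained by gluing the first leaves of $\alpha(o,I)$ and $\alpha(o',S-I)$, and multiplying by the sign of the permutation $(I,S-I)$. This does not depend on how $I$ and $S-I$ are ordered.

\begin{corollary}\label{filippov}
For every $J\subset S$ with $d'+1$ elements, $\sum_{j\in J}w_{J-j}=0$.
\end{corollary}

\begin{proof}
Write $J=(j_0,\dots,j_{d'})$ and $R=S-J$, and apply Theorem~\ref{main} to $z=\alpha(J)$. In the term indexed by $j_i$, moving the glued leaf of $z$ to the front contributes $(-1)^i$. The permutations $(J-j_i,j_i,R)$ and $(J,R)$ differ by the sign $(-1)^{d'-i}=(-1)^i$. So every term is $w_{J-j_i}$ times the sign of $(J,R)$.
\end{proof}

For $d=d'$ this is Filippov's identity \cite{Fi} for an alternating $d$--ary bracket. For $d\neq d'$ we recover the vanishing theorem of \cite{CHKV}.

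\begin{corollary}\label{mixed}
If two internal vertices of $\Theta$ have different valences, then $\mu_\Theta=0$.
\end{corollary}

\begin{proof}
Some edge joins vertices of valences $d'+1<d+1$, so it is enough to show that all $w_I$ vanish. On a set with at least $2d'+1$ elements, the map which sends a function $w$ on $d'$--subsets to the function $J\mapsto\sum_{j\in J}w_{J-j}$ is injective. It is the raising operator of $\mathfrak{sl}_2$ on a weight space of negative weight in $(\Q^2)^{\otimes S}$.
\end{proof}

Let $\mathcal A_m$ be the space spanned by connected closed trivalent graphs with $2m$ vertices and cyclically ordered half-edges, modulo the antisymmetry and IHX relations. These are the connected closed Jacobi diagrams of \cite{BN}.

\begin{corollary}\label{ihx}
The assignment $\Theta\mapsto\mu_\Theta$ induces a linear map
$$\mathcal A_m\to H_{4m}(\Out(F_{3m+1})).$$
Its image has dimension at most $m!$.
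\end{corollary}

\begin{proof}
Antisymmetry holds because $\alpha_2$ is alternating. For $d=d'=2$, Corollary~\ref{filippov} is the IHX relation among the three trivalent trees with four leaves. It is preserved when the rest of a graph is glued on.

Graphs with a separating edge vanish in $\mathcal A_m$. So joining two legs maps the space of connected Jacobi diagrams of degree $m+1$ with two legs onto $\mathcal A_m$. That space embeds in the space of unframed chord diagrams of degree $m+1$ modulo the four-term relation \cite{BN}. The latter has dimension at most $m!$ by \cite{CD}.
\end{proof}

For example, the necklace with two double edges is twice the tetrahedron in $\mathcal A_2$, so the corresponding classes in $H_8(\Out(F_7))$ are dependent. For $m=1,\dots,8$ the dimensions of $\mathcal A_m$ are $1,1,1,2,2,3,4,5$ \cite{BN}. On the other hand, for large $m$ the number of $3$--connected trivalent graphs on $2m$ vertices with no symmetry is at least a positive constant times $(3/2)^m(m-1)!$ \cite{Bo,Wo}. The rank of $\Theta\mapsto\mu_\Theta$ is therefore an exponentially small fraction of the number of graphs.

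\section{Homology classes as differential operators}

In this section we show that Theorem~\ref{main} becomes a statement about derivations in the ordinary sense. Fix an even $d\geq2$, and let $S=\{0,1,\dots,r\}$. We regard the leaf $0$ as an output and the others as inputs.

Suppose a group $\Gamma$ acts on a real affine space $A$ of dimension $q$, preserving a constant volume form. The form defines a \emph{volume class} in $H^q(\Gamma;\R)$. For any $x\in A$, this class is represented by the cocycle sending $(\phi_1,\dots,\phi_q)$ to the signed volume of the simplex $(x,\phi_1x,\dots,\phi_1\cdots\phi_qx)$. The volume class of a product of two actions is the cross product of their volume classes.

Let $X$ be a graph in $\mathbf H(n,S)$. For $k=(k_1,\dots,k_r)\in(\R^d)^r$, put
$$A(X,k)=\Big\{\gamma\in H_1(X,S;\R^d)\ :\ \partial\gamma=\sum_{i=1}^rk_i\,([i]-[0])\Big\}.$$
This is an affine space over $H_1(X;\R^d)$. A basis of $H_1(X;\Z)$ identifies that vector space with $(\R^d)^n$, and so gives a volume form. Changing the basis by $g\in\GL_n(\Z)$ multiplies the form by $(\det g)^d=1$. Hence there is a volume class
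$$v(k)\in H^{dn}(\Gamma_{n,S};\R).$$
Up to a non-zero constant, $v(k)$ is a contracted product of $dn$ classes in $H^1(\Gamma_{n,S};H_1(X;\R))$ of the form $\phi\mapsto\phi_*\gamma-\gamma$. Classes of this kind are the basis of Kawazumi's construction of twisted Morita--Mumford classes \cite{Ka}.

For $z\in H_{dn}(\Gamma_{n,S})$ define the \emph{symbol} $P_z(k)=\langle v(k),z\rangle$. For $z$ of any other degree put $P_z=0$. We can choose the base point $x\in A(X,k)$ linearly in $k$. The simplex formula then shows that $P_z$ is a polynomial. For each of the $d$ coordinates of $\R^d$, it is homogeneous of degree $n$ in the corresponding coordinates of $k_1,\dots,k_r$. Let $D_z$ be the operator on $r$--tuples of smooth functions on $\R^d$ given by
$$D_z(g_1,\dots,g_r)(x)=P_z(\partial_{x_1},\dots,\partial_{x_r})\,g_1(x_1)\cdots g_r(x_r)\big|_{x_1=\dots=x_r=x}.$$

\begin{proposition}\label{operad}
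\begin{enumerate}
\item The generator of $H_0(\Gamma_{0,3})$ acts as multiplication of functions, and $\alpha_d$ acts as the Jacobian determinant $\{g_1,\dots,g_d\}$.
\item If the output of $w$ is glued to the $i$th input of $z$, the resulting class acts by substituting $D_w$ into the $i$th argument of $D_z$.
\end{enumerate}
\end{proposition}

\begin{proof}
In rank zero $A(X,k)$ is a point, and the symbol is $1$. For the loop with $d+1$ hairs, $A(X,k)$ is a copy of $\R^d$ on which $t_i$ is translation by $k_i$. So the symbol of $\alpha_d$ is $\det(k_1,\dots,k_d)$.

For (2), let $X$ and $X'$ be the two graphs, and let $k'$ be the list of vectors at the inputs of $X'$. The glued edge is separating, so its coefficient in any element of the affine space is the sum $K$ of the entries of $k'$. The affine space of the glued graph is therefore
$$A\big(X,(k_1,\dots,K,\dots,k_r)\big)\times A(X',k'),$$
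with $K$ in position $i$. This identification respects the group actions and the volume forms. No signs occur, since both dimensions are even. The new symbol is $P_z(k_1,\dots,K,\dots,k_r)P_w(k')$. By the product rule this is the symbol of the composite operator.
\end{proof}

\begin{theorem}\label{invariant}
Let $2n+r\geq2$. For every $z\in H_{dn}(\Gamma_{n,r+1})$ and every divergence-free polynomial vector field $\xi$ on $\R^d$,
$$\xi\big(D_z(g_1,\dots,g_r)\big)=\sum_{i=1}^rD_z(g_1,\dots,\xi g_i,\dots,g_r).$$
\end{theorem}

\begin{proof}
Closed polynomial $(d-1)$--forms are exact. So the divergence-free polynomial fields are spanned by those of the form $\xi g=\{g,f_1,\dots,f_{d-1}\}$. Apply Proposition~\ref{operad} to the relation of Theorem~\ref{main}, with the $f_j$ at the leaves $R$. The terms with $i\geq1$ give the right side. In the term with $i=0$ we have $\alpha(o,0,R)=-\alpha(0,o,R)$, so this term gives minus the left side.
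\end{proof}

An operator of high order with few inputs cannot have this much symmetry. We make this precise in the plane.

\begin{corollary}\label{vanish}
Let $d=2$ and $n>\binom r2$. Then $v(k)=0$ in $H^{2n}(\Gamma_{n,r+1};\R)$ for every $k$.
\end{corollary}

\begin{proof}
We must show that every symbol $P=P_z$ vanishes. Write $k_i=(a_i,b_i)$. Apply Theorem~\ref{invariant} with $\xi=x^j\partial_y$, where $j\geq1$, and $g_i=e^{a_ix+b_iy}$. Evaluating at the origin gives
$$\sum_ib_i\,\partial_{a_i}^{\,j}P=0 .$$

Fix positive real numbers $b_i$. We claim that the polynomials $\sum_ib_iu_i^j$, for $1\leq j\leq r$, have no common complex zero except $u=0$. At a common zero, the Vandermonde determinant shows that the $b_i$ sum to zero over each set of indices on which $u$ takes a given non-zero value. Positivity rules this out.

These polynomials therefore form a regular sequence, and the ideal they generate contains every monomial of degree greater than $\sum_{j=1}^r(j-1)=\binom r2$. So all derivatives of order $n$ of $P$ in the variables $a_i$ vanish. Since $P$ is homogeneous of degree $n$ in these variables, it vanishes for all positive $b$, and hence identically.
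\end{proof}

The virtual cohomological dimension of $\Gamma_{n,r+1}$ is $2n+r-2$ \cite{CHKV}, so for $r\geq2$ this vanishing is not forced by dimension. Some bound on $n$ is needed: the next section shows that $v(k)\neq0$ for generic $k$ when $r=n+1$.

\section{Non-triviality of trees and wheels}

In this section we construct cocycles which are non-zero on two families of generalized Morita classes.

\subsection{Trees}

\begin{theorem}\label{trees}
Let $\Theta$ be a tree with at least one internal vertex, all of odd valence. Then $\mu_\Theta\neq0$ if and only if all internal vertices have the same valence.
\end{theorem}

\begin{proof}
One direction is Corollary~\ref{mixed}. Suppose all valences equal $d+1$, and choose a leaf as output. By Proposition~\ref{operad}, the symbol of $\mu_\Theta$ is, up to sign, a product with one factor $\det(K_1,\dots,K_d)$ for each internal vertex. Here $K_j$ is the sum of the $k_i$ over the leaves in the $j$th branch at that vertex. These sets of leaves are non-empty and disjoint, so each factor is a non-zero polynomial.
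\end{proof}

When $d=d'$, the formal span of the $w_I$ modulo the relations of Corollary~\ref{filippov} is an irreducible representation of the symmetric group on $2d$ letters; compare \cite{FHSW}. Theorem~\ref{trees} therefore shows that there are no further linear relations among the $w_I$.

\subsection{An Eisenstein class}
The class of a wheel has degree less than $dn$, so its symbol is zero. We detect it using a class for $\GL_n(\Z)$. The construction is an instance of Harder's method of Eisenstein cohomology \cite{Ha}. It lies in the range of absolute convergence, so we can give the whole argument.

Let $H=\R^n$, with standard basis $x,c_1,\dots,c_{n-1}$. Let $\varphi_0$ be the coefficient of $x$, and put $C=\ker\varphi_0$. Let $U\cong\Z^{n-1}$ be generated by the transvections $x\mapsto x+c_v$ which fix $C$. For $h\geq1$, the functional $\varphi_0^h$ together with the standard generator of $\Lambda^nH$ gives a $U$--invariant map $\Sym^hH\otimes\Lambda^nH\to\R$.

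\begin{proposition}\label{eis}
Let $n\geq2$ and $h\geq1$, with $n+h$ even. There is a class
$$E\in H^{n-1}\big(\GL_n(\Z);\Sym^hH\otimes\Lambda^nH\big)$$
such that $\varphi_0^h(E|_U)$ is non-zero in $H^{n-1}(U;\R)$.
\end{proposition}

\begin{proof}
Let $\varpi$ be the $(n-1)$--form on $H$ whose value at $u$ is
$$\varpi(y_1,\dots,y_{n-1})=u^h\otimes(u\wedge y_1\wedge\dots\wedge y_{n-1}).$$
It is $\GL_n(\R)$--equivariant. Let $\mathcal X$ be the contractible space of positive definite quadratic forms on $H$. For a primitive integral covector $\varphi$ and $q\in\mathcal X$, let $u_\varphi(q)$ be the $q$--shortest vector in the hyperplane $\varphi=1$. Explicitly,
$$u_\varphi=\frac{q^{-1}\varphi}{|\varphi|_q^2},\qquad |u_\varphi|_q=\frac1{|\varphi|_q}.$$

Put $\omega_\varphi=u_\varphi^*\varpi$. This form is closed, because $u_\varphi$ takes values in a hyperplane of dimension $n-1$. It depends smoothly on $(\varphi,q)$ for real $\varphi\neq0$, and is homogeneous of degree $-n-h$ in $\varphi$. Since $h>0$, the sum $\sum_\varphi\omega_\varphi$ converges locally uniformly, along with all its derivatives. The sum is a closed $\GL_n(\Z)$--equivariant form, and we let $E$ be its class.

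For $0<\varepsilon\leq1$ and $w\in C$, let $q_{\varepsilon,w}$ be the form for which $c_1,\dots,c_{n-1}$ and $\varepsilon(x+w)$ are orthonormal. The group $U$ acts on this family by translating $w$. So for each $\varepsilon$ we get a torus in $\mathcal X/U$ representing the fundamental class of $U$. The integral of $\varphi_0^h(\sum\omega_\varphi)$ over this torus does not depend on $\varepsilon$, and we compute it as $\varepsilon\to0$.

We have $u_{\varphi_0}=x+w$, so the term $\varphi_0$ contributes $1$. Since $n+h$ is even, $\omega_{-\varphi}=\omega_\varphi$, and $-\varphi_0$ also contributes $1$.

To bound the other terms, regard a tangent vector $\dot q$ as the self-adjoint operator $Q=q^{-1}\dot q$. Differentiating the formula for $u=u_\varphi$ gives $\dot u=-Qu+\varphi(Qu)u$. This is the orthogonal projection of $-Qu$ to $\ker\varphi$, so $|\dot u|\leq\|Q\|\,|u|$. In our family,
$$q_{\varepsilon,w}(sx+y)=|y-sw|^2+s^2/\varepsilon^2\qquad(y\in C),$$
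so $\|Q\|\leq\varepsilon$ for each coordinate direction of $w$. The lattice $\Z^n$ has covolume $1/\varepsilon$. Also $|\varphi_0|=\varepsilon$, so $|\varphi_0(u)|\leq\varepsilon/|\varphi|$. By Hadamard's inequality, the integrand of the term $\varphi$ is at most
$$\Big(\frac{\varepsilon}{|\varphi|}\Big)^h\cdot\varepsilon\cdot\frac1{|\varphi|}\cdot\Big(\frac{\varepsilon}{|\varphi|}\Big)^{n-1}=\Big(\frac{\varepsilon}{|\varphi|}\Big)^{n+h}.$$

If $\varphi\neq\pm\varphi_0$, then $b=\varphi|_C$ is a non-zero integral covector. With $m=\varphi(x)$ we have $|\varphi|^2=|b|^2+\varepsilon^2(m+b(w))^2$. Comparison with an integral bounds the sum of $|\varphi|^{-n-h}$ over $m\in\Z$ by a constant times $\varepsilon^{-1}|b|^{1-n-h}$, uniformly in $w$. The sum of $|b|^{1-n-h}$ over $\Z^{n-1}-0$ converges because $h>0$. So the remaining terms contribute $O(\varepsilon^{n+h-1})$ in total, and the integral equals $2$.
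\end{proof}

\subsection{Wheels}
Let $W_{a,d}$ be a cycle with $a$ vertices and $d-1$ hairs at each vertex.

\begin{theorem}\label{wheels}
For all even $a\geq2$ and even $d\geq2$, the class
$$\mu_{W_{a,d}}\in H_{ad}\big(\Gamma_{a+1,\,a(d-1)}\big)$$
is non-trivial.
\end{theorem}

\begin{proof}
Put $n=a+1$ and $h=d-1$, and write $\Gamma$ for the group. Both $n$ and $h$ are odd, so Proposition~\ref{eis} applies.

Let $X$ be $W_{a,d}$ with a loop $c_v$ attached at each vertex $v=1,\dots,a$. Label the leaves at $v$ by $(v,j)$, for $1\leq j\leq h$. Then $H=H_1(X;\R)$ has basis $x,c_1,\dots,c_a$, where $x$ is the oriented rim. Let $t_v$ be the twist of the outgoing rim half-edge at $v$, and $t_{v,j}$ the twist of the hair $(v,j)$. Up to sign, $\mu_{W_{a,d}}$ is the image of the fundamental class of
$$T=T_0\times T_1\times\dots\times T_h,$$
where $T_0\cong\Z^a$ has basis the $t_v$, and $T_j\cong\Z^a$ has basis the $t_{v,j}$. The action on $H$ identifies $T_0$ with $U$. The other factors act trivially on $H$.

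For each $j$ choose a $1$--chain $\gamma_j$ with boundary $\sum_v(-1)^v[(v,j)]$. This is possible since $a$ is even. The cocycle $\psi_j(\phi)=\phi_*\gamma_j-\gamma_j$ defines a class in $H^1(\Gamma;H)$, and its $a$th power is a class
$$\psi_j^{\,a}\in H^{a}(\Gamma;\Lambda^{n-1}H)=H^{a}(\Gamma;H^*\otimes\Lambda^nH).$$
Pull $E$ back to $\Gamma$, form $E\cup\psi_1^{\,a}\cup\dots\cup\psi_h^{\,a}$, and contract $\Sym^hH$ with the $h$ copies of $H^*$. The coefficients become $(\Lambda^nH)^{\otimes d}$, which is trivial because $d$ is even. We obtain a class $\beta\in H^{ad}(\Gamma;\R)$, and we claim that $\beta|_T\neq0$.

On $T$ the cocycle $\psi_j$ takes values in $C=\langle c_1,\dots,c_a\rangle$, on which $T$ acts trivially. It is therefore a homomorphism $T\to C$. It satisfies
$$\psi_j(t_{v,j})=(-1)^vc_v,\qquad\psi_j(t_{v,j'})=0\quad(j'\neq j).$$
The element $c_1\wedge\dots\wedge c_a$ corresponds to $\pm\varphi_0$. Hence $\psi_j^{\,a}|_T=\beta_j\otimes\varphi_0$, where $\beta_j\in H^a(T;\R)$ is a non-zero multiple of the pullback under $\psi_j$ of the volume form of $C$. Modulo the ideal generated by $H^1(T_0;\R)$, the class $\beta_j$ is a non-zero multiple of the top class of $T_j$.

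It follows that
$$\beta|_T=\pm\,\varphi_0^h(E|_T)\cup\beta_1\cup\dots\cup\beta_h .$$
By Proposition~\ref{eis}, the first factor is a non-zero multiple of the top class of $T_0$. It annihilates the ideal just mentioned. So $\beta|_T$ is a non-zero multiple of the top class of $T$, and $\langle\beta,\mu_{W_{a,d}}\rangle\neq0$.
\end{proof}

The method depends on the fact that the rim passes through every vertex, so that $T$ maps onto the whole of $U$. For a closed graph with more than two vertices, the twists span only part of the corresponding unipotent subgroup of $\GL_n(\Z)$, and this argument does not apply.

\begin{thebibliography}{CHKV}
\bibitem[BN]{BN} D Bar-Natan, \emph{On the Vassiliev knot invariants}, Topology 34 (1995) 423--472.
\bibitem[Bo]{Bo} B Bollob\'as, \emph{The asymptotic number of unlabelled regular graphs}, J. London Math. Soc. 26 (1982) 201--206.
\bibitem[CD]{CD} S Chmutov, S Duzhin, \emph{An upper bound for the number of Vassiliev knot invariants}, J. Knot Theory Ramifications 3 (1994) 141--151.
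\bibitem[CHKV]{CHKV} J Conant, A Hatcher, M Kassabov, K Vogtmann, \emph{Assembling homology classes in automorphism groups of free groups}, Comment. Math. Helv. 91 (2016) 751--806.
\bibitem[CKV]{CKV} J Conant, M Kassabov, K Vogtmann, \emph{Hairy graphs and the unstable homology of $\mathrm{Mod}(g,s)$, $\Out(F_n)$ and $\Aut(F_n)$}, J. Topol. 6 (2013) 119--153.
\bibitem[CV]{CV} J Conant, K Vogtmann, \emph{Morita classes in the homology of automorphism groups of free groups}, Geom. Topol. 8 (2004) 1471--1499.
\bibitem[CuV]{CuV} M Culler, K Vogtmann, \emph{Moduli of graphs and automorphisms of free groups}, Invent. Math. 84 (1986) 91--119.
\bibitem[Fi]{Fi} V\,T Filippov, \emph{$n$--Lie algebras}, Siberian Math. J. 26 (1985) 879--891.
\bibitem[FHSW]{FHSW} T Friedmann, P Hanlon, R Stanley, M Wachs, \emph{On a generalization of $\mathrm{Lie}(k)$: a CataLAnKe theorem}, Adv. Math. 380 (2021).
\bibitem[Gr]{Gr} J Gray, \emph{On the homology of automorphism groups of free groups}, PhD thesis, University of Tennessee (2011).
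\bibitem[GVW]{GVW} M Grego, T V\'itek, T Willwacher, \emph{The homology of $\Out(F_8)$ and $\Aut(F_7)$}, arXiv:2609.30872.
\bibitem[Ha]{Ha} G Harder, \emph{On the cohomology of discrete arithmetically defined groups}, in: Discrete subgroups of Lie groups and applications to moduli, Oxford Univ. Press (1975) 129--160.
\bibitem[HV]{HV} A Hatcher, K Vogtmann, \emph{Homology stability for outer automorphism groups of free groups}, Algebr. Geom. Topol. 4 (2004) 1253--1272.
\bibitem[Ka]{Ka} N Kawazumi, \emph{Cohomological aspects of Magnus expansions}, arXiv:math/0505497.
\bibitem[Ko]{Ko} M Kontsevich, \emph{Formal (non)commutative symplectic geometry}, The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser (1993) 173--187.
\bibitem[KMP]{KMP} A Kupers, J Miller, P Patzt, preprint on the non-triviality of the Morita classes, as reported in \cite{GVW}.
\bibitem[Mo]{Mo} S Morita, \emph{Structure of the mapping class groups of surfaces: a survey and a prospect}, Geom. Topol. Monogr. 2 (1999) 349--406.
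\bibitem[Th]{Th} R\,W Thomason, \emph{Homotopy colimits in the category of small categories}, Math. Proc. Cambridge Philos. Soc. 85 (1979) 91--109.
\bibitem[Wa]{Wa} B\,C Ward, \emph{Wheel graph homology classes via Lie graph homology}, arXiv:2102.09522.
\bibitem[Wo]{Wo} N\,C Wormald, \emph{The asymptotic connectivity of labelled regular graphs}, J. Combin. Theory Ser. B 31 (1981) 156--167.
\end{thebibliography}
\end{document}
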